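\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bi}{\mathbf i}

\title[The Cauchy problem for noncommutative ZS equations]{The global Cauchy problem for noncommutative $(t_2,t_3)$-Zakharov--Shabat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Cauchy problem for the $(t_2,t_3)$-Zakharov--Shabat equation, that is, the noncommutative KP-II equation, with values in any Banach algebra and with any Moyal product of the variables $x,y,t$. For data that are small in the scale-invariant space $\dot H^{-1/2,0}$ we prove global existence, uniqueness, analytic dependence on the data and scattering. The smallness threshold depends neither on the algebra nor on the deformation parameters. The result covers noncommutative time, where the equation contains time derivatives of all orders. An explicit quaternionic solution shows that smallness cannot be removed and that the exponent $-1/2$ is sharp.
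\end{abstract}

\maketitle

\section{Introduction}

The Kadomtsev--Petviashvili (KP) hierarchy can be posed over any differential associative algebra, and its Cauchy problem can be solved in formal series of the times \cite{Mu,ERMR}. Magnot, Reyes and Rubtsov \cite{MRR} deduce from this that the $(t_2,t_3)$-Zakharov--Shabat (ZS) equations of several such algebras have solutions. Among their examples are the quaternionic and Moyal KP equations \cite[Propositions 2.7, 3.3 and 3.5]{MRR}. These solutions are formal series in $y=t_2$ and $t=t_3$, and they are prescribed only at $y=t=0$. The authors point out that the full Cauchy problem is not solved in this way.

Other work on the noncommutative KP equation gives solitons \cite{EGR,Pa}, conservation laws \cite{H}, and solutions built from given linear data \cite{BM}. When time does not commute with space, Hamanaka and Toda \cite[Section 3]{HT} observe that it is difficult even to define an initial value problem. They treat the Burgers equation, which has a Cole--Hopf linearization.

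Much more is known for the real scalar KP-II equation. It is globally well posed in $L^2$ \cite{Bo}. Hadac, Herr and Koch \cite{HHK} proved global well-posedness and scattering for small data in the critical space $\dot H^{-1/2,0}$, and Chen \cite{Ch} proved scattering for large localized real data. The noncommutative equation is not covered by these results. It contains the additional term $[u,\partial_x^{-1}u_y]$, whose symbol is singular at zero $x$-frequency, and its solutions can blow up.

We prove that small-data well-posedness and scattering in the critical space hold for every Banach algebra and every Moyal product, including noncommutative time (Theorem \ref{main}). For smooth data the solutions are classical and defined on all of $\R^3$. It follows that data on the line $y=t=0$, as in \cite{MRR}, are attained by global classical solutions whatever their size, under a decay and a mean condition (Corollary \ref{line}). To our knowledge these are the first such results for the noncommutative equation. We work throughout with $\partial=d/dx$ on the line, so the periodic case and the other derivations of \cite{MRR} are not treated.

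The proof uses the Born series of the scattering transform of the heat operator \cite{ABF,Wi}. We show that this series converges in the critical space even after absolute values are taken on the Fourier side. The order of the factors and the Moyal phases then play no part in the estimates. Several ideas are borrowed. Multilinear bounds for a scattering series were used for the Davey--Stewartson equation by Brown \cite{Br}; see also \cite{NRT}. Chen \cite{Ch} bounds the first Born terms of scalar KP-II, in other norms, by means of the Cauchy kernel and Lorentz spaces, which we also use. Series solutions of the form (\ref{U}) go back to the trace method \cite{OW,Pa}. We also recall that the scalar transform at critical regularity is studied in L.~Pompili's doctoral work, which we have not been able to consult. We claim no novelty in the scalar commutative case.

The paper is organized as follows. In Section \ref{gen} we state and prove the general theorem. In Section \ref{ex} we apply it to data on a line and to the quaternionic and Moyal equations, and we show that it is sharp.

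\section{The ZS equation of a Banach algebra}\label{gen}

\subsection{Analytic setting}

Let $(\fA,|\cdot|)$ be a complex Banach algebra; real algebras are complexified. We write $X=(x,y,t)$, with dual variable $p=(\zeta,\tau)$ and $\zeta=(\xi,\eta)$. A real skew-symmetric form $\Theta$ on $\R^3$ defines the Moyal product
\begin{equation}\label{star}
(a\,e^{ip\cdot X})\star(a'e^{ip'\cdot X})=e^{-i\Theta(p,p')/2}\,aa'\,e^{i(p+p')\cdot X},\qquad a,a'\in\fA .
\end{equation}
We call $\Theta$ \emph{spatial} if it does not involve $\tau,\tau'$. This includes $\Theta=0$.

Put $L^2_+=\partial_x^2+2u_{-1}$ and $L^3_+=\partial_x^3+3u_{-1}\partial_x+3(u_{-2}+\partial_xu_{-1})$. With $u_{-1}=u/2$ and $u_{-2}=(\varphi_y-u_x)/4$, the ZS equation $\partial_yL^3_+-\partial_tL^2_+=[L^2_+,L^3_+]$ becomes
\begin{equation}\label{KP}
4u_t=u_{xxx}+3(u\star u)_x+3\varphi_{yy}-3(u\star\varphi_y-\varphi_y\star u),\qquad \varphi_x=u .
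\end{equation}
This is the equation of \cite[Sections 3.3 and 3.6]{MRR}. We write $u=\int e^{i(x\xi+y\eta)}\hat u(t,\zeta)\,d\zeta$, and we always take $\hat\varphi=\hat u/(i\xi)$. Set
$$d\mu=\frac{d\zeta}{|\xi|},\qquad \|f\|^2=\int|f|^2d\mu,\qquad\jb\zeta=(1+|\zeta|^2)^{1/2}.$$

\begin{Definition}
The space $\cE$ consists of the $u_0$ with $\hat u_0\in L^2(\mu;\fA)$. We identify $u_0$ with $\hat u_0$. A function of $\zeta$ is \emph{regular} if it is bounded and belongs to $L^1(\jb\zeta^Nd\mu)$ for every $N$.
\end{Definition}

For finite-dimensional $\fA$, the space $\cE$ is $\dot H^{-1/2,0}(\R^2;\fA)$. Regular data are dense in $\cE$, and they include the $x$-derivatives of Schwartz functions.

By a measure we mean one of the form $\nu=f\lambda$, where $\lambda$ is a finite positive Borel measure and $f$ is $\fA$-valued and Bochner integrable. Its variation is $|\nu|=|f|\lambda$. This class is stable under products, under images (take conditional expectations), and under sums that converge in variation.

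\begin{Definition}
A measure $\nu$ on $\R^3$, or the function $u=\int e^{ip\cdot X}d\nu(p)$, is \emph{dominated by} $F$ if the image of $|\nu|$ under $p\mapsto\zeta$ is at most $F\,d\zeta$.

For spatial $\Theta$, a \emph{regular solution} on an interval is a solution of (\ref{KP}) for which $t\mapsto\hat u(t)$ is locally bounded in $L^\infty$ and continuous in every $L^1(\jb\zeta^Nd\mu)$.
\end{Definition}

If $u$ is dominated by a regular function, then every term on the right of (\ref{KP}) is a bounded continuous function, the products being obtained by integrating (\ref{star}). The same holds at each time for regular solutions. For spatial $\Theta$, a solution dominated by a regular function is a regular solution. The dispersion relation of (\ref{KP}) is
$$\omega(\zeta)=\tfrac14\big(3\eta^2/\xi-\xi^3\big).$$

\begin{Theorem}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. For every $\fA$ and every $\Theta$ there is an analytic map $u_0\mapsto u$ from the ball $\|u_0\|<\varepsilon$ of $\cE$ to $C_b(\R;\cE)$ such that $u(0)=u_0$ and:
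\begin{enumerate}
\item We have $|\hat u(t,\zeta)|\le G(\zeta)$, where $G$ depends only on $|\hat u_0|$ and $\|G\|\le2\|u_0\|$. If $u_0$ is regular, then $G$ is regular, $u$ is dominated by $G$, and $u$ is a classical solution of (\ref{KP}) on $\R^3$.
\item If $u_0$ is regular, then $u$ is the only solution with initial value $u_0$ that is dominated by a regular function of norm less than $2\varepsilon$. If moreover $\Theta$ is spatial, then every regular solution with initial value $u_0$, on any interval containing $0$, coincides with $u$.
\item There is $w\in\cE$ such that $\|\hat u(t)-e^{it\omega}w\|\to0$ both as $t\to+\infty$ and as $t\to-\infty$. The map $u_0\mapsto w$ is an analytic diffeomorphism onto a neighbourhood of $0$.
\item For fixed $u_0$, the solution $u\in C_b(\R;\cE)$ depends continuously on $\Theta$.
\end{enumerate}
\end{Theorem}

For data that are not regular, $u$ is thus the limit, uniformly in $t\in\R$, of classical solutions. The rest of this section is the proof. The notation $\lesssim$ hides absolute constants only.

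\subsection{Two families of kernels}

For $\xi\ne0$ put $k=\frac12(\eta/\xi-i\xi)=\alpha+i\beta$. Then
$$\bar k-k=i\xi,\qquad \bar k^2-k^2=i\eta,\qquad\bar k^3-k^3=i\omega(\zeta),\qquad d\mu=4\,d\alpha\,d\beta .$$
We write $k_j$ and $k'$ for the values of $k$ at $\zeta_j$ and $\zeta'$. On a pair of plane waves, the nonlinear part of $u_t$ in (\ref{KP}) acts as the product (\ref{star}) multiplied by
$$m(\zeta_1,\zeta_2)=\tfrac34\Big(i\xi_1+i\xi_2+\frac{\eta_1}{\xi_1}-\frac{\eta_2}{\xi_2}\Big)=\tfrac32(\bar k_1-k_2).$$
The symbol of $\partial_y-\partial_x^2-2k\partial_x$ at $\zeta'$ is
\begin{equation}\label{P}
P_\zeta(\zeta')=i(\eta'-\xi'\eta/\xi)+\xi'(\xi'-\xi)=2i\xi'(k'-k).
\end{equation}
It vanishes at $\zeta'=0$ and at $\zeta'=\zeta$, and $|P_\zeta(\zeta-\zeta')|=|P_\zeta(\zeta')|$.

Given $\zeta_1,\dots,\zeta_n$ with sum $\zeta$, put $Z_j=\zeta_{j+1}+\dots+\zeta_n$ and
$$s_n=\prod_{j=1}^{n-1}P_\zeta(Z_j)^{-1},\qquad\Omega_n=\sum_{j=1}^n\omega(\zeta_j)-\omega(\zeta).$$
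Define the inverse kernels by $r_1=1$ and
\begin{equation}\label{r}
\sum_{l=1}^n\ \sum_{I_1,\dots,I_l}s_l(\zeta_{I_1},\dots,\zeta_{I_l})\,r(I_1)\cdots r(I_l)=0\qquad(n\ge2).
\end{equation}
Here $I_1,\dots,I_l$ runs over the partitions of $\{1,\dots,n\}$ into consecutive intervals, $\zeta_I=\sum_{j\in I}\zeta_j$, and $r(I)=r_{|I|}((\zeta_j)_{j\in I})$.

\begin{Proposition}
The following identities of rational functions hold:
\begin{align}
i\Omega_ns_n&=-\sum_{j=1}^{n-1}m(\zeta_j,\zeta_{j+1})\,s_{n-1}(\zeta_1,\dots,\zeta_j+\zeta_{j+1},\dots,\zeta_n),\label{ids}\\
i\Omega_nr_n&=\sum_{I_1,I_2}m(\zeta_{I_1},\zeta_{I_2})\,r(I_1)\,r(I_2).\label{idr}
\end{align}
\end{Proposition}

\begin{proof}
Let $P_j=P_\zeta(Z_j)$, so that $P_0=P_n=0$. The $j$-th kernel $s_{n-1}$ in (\ref{ids}) equals $s_nP_j$. Hence (\ref{ids}) is equivalent to
\begin{equation}\label{tel}
\sum_{j=1}^n\Big(i\omega(\zeta_j)+\tfrac32(\bar k_jP_j-k_jP_{j-1})\Big)=i\omega(\zeta).
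\end{equation}
Write $Z_j=(\Xi_j,\Upsilon_j)$, $q_j=k+i\Xi_j$ and $a_j=k^2+i\Upsilon_j$. Then $P_j=a_j-q_j^2$. Fix $j$, and put $d=q_{j-1}-q_j=i\xi_j$ and $c=(a_{j-1}-a_j)/d=\eta_j/\xi_j$. The $j$-th term of (\ref{tel}) is
$$\tfrac14d(3c^2+d^2)+\tfrac34\big(c(P_j-P_{j-1})+d(P_j+P_{j-1})\big).$$
Since $P_j-P_{j-1}=d(q_{j-1}+q_j-c)$, this equals $\Gamma_{j-1}-\Gamma_j$, where $\Gamma_j=\frac12(3a_jq_j-q_j^3)$. The sum is $\Gamma_0-\Gamma_n=\bar k^3-k^3$, which proves (\ref{tel}).

We prove (\ref{idr}) by induction on $n$. For $2\le l\le n$ let
$$\Delta_l=\sum_{I_1,\dots,I_l}\sum_{j=1}^{l-1}m(\zeta_{I_j},\zeta_{I_{j+1}})\,s_{l-1}(\dots,\zeta_{I_j}+\zeta_{I_{j+1}},\dots)\,r(I_1)\cdots r(I_l),$$
and let $\Delta_{n+1}=0$. Multiply (\ref{r}) by $i\Omega_n$, and use $\Omega_n=\Omega_l(\zeta_{I_1},\dots,\zeta_{I_l})+\sum_j\Omega(I_j)$. For $l\ge2$, the first part contributes $-\Delta_l$ by (\ref{ids}), and the second contributes $\Delta_{l+1}$ by induction. Therefore $i\Omega_nr_n=\Delta_2$.
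\end{proof}

\subsection{Estimates for the kernels}

Let $\int_{(\zeta)}$ denote integration over $\zeta_1+\dots+\zeta_n=\zeta$ with respect to $d\zeta_2\cdots d\zeta_n$. For nonnegative functions put
$$T_n(F_1,\dots,F_n)(\zeta)=\int_{(\zeta)}|s_n|\,F_1(\zeta_1)\cdots F_n(\zeta_n),$$
$$JF(\zeta)^2=\int\frac{F(\zeta')^2}{|P_\zeta(\zeta')|}\,d\zeta'=\frac12\int\frac{F(\zeta')^2}{|k'-k|}\,d\mu(\zeta'),\qquad\|F\|_\xi^2=\int\frac{F(\zeta')^2\,d\zeta'}{|\xi|+|\xi'|}.$$
Note that $\|F\|_\xi\le\|F\|$. The next proposition is the main estimate of the paper.

\begin{Proposition}\label{key}
There is an absolute constant $C_0$ such that, for all $n\ge2$,
\begin{align}
\|T_n(F_1,\dots,F_n)\|&\le C_0^{n-1}\|F_1\|\cdots\|F_n\|,\label{L2}\\
T_n(F_1,\dots,F_n)(\zeta)&\le C_0^{n-1}JF_1(\zeta)\,JF_n(\zeta)\prod_{1<j<n}\|F_j\|_\xi .\label{pt}
\end{align}
\end{Proposition}

We use O'Neil's inequalities for Lorentz spaces \cite{ON}. Let $1<p,p_1,p_2<\infty$, $1\le q,q_1,q_2\le\infty$ and $1/q\le1/q_1+1/q_2$. Multiplication maps $L^{p_1,q_1}\times L^{p_2,q_2}$ boundedly to $L^{p,q}$ if $1/p=1/p_1+1/p_2$, and convolution does so if $1/p=1/p_1+1/p_2-1$. In particular,
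\begin{equation}\label{HLS}
\|\,|\cdot|^{-2d/3}*g\|_{L^3(\R^d)}\lesssim\|g\|_{L^{3/2}(\R^d)},\qquad d=1,2 .
\end{equation}

Fix $\zeta$ with $\xi\neq0$, and change variables by $\zeta'=(\xi z_1,\eta z_1+\xi^2z_2)$. The point $\zeta$ corresponds to $\mathbf e=(1,0)$, and
$$d\zeta'=|\xi|^3dz,\qquad P_\zeta(\zeta')=\xi^2b(z),\qquad b(z)=iz_2+z_1(z_1-1).$$
To $F$ we associate $f(z)=|\xi|F(\zeta')$. Then
$$[f]^2:=\int\frac{f^2\,dz}{1+|z_1|}=\|F\|_\xi^2 .$$
The set $D=\{|b|\le1\}$ is bounded. Outside $D$, the function $|b|$ is comparable to $\rho(z)=1+z_1^2+|z_2|$. Also $|b(z)|\ge\frac12\operatorname{dist}(z,\{0,\mathbf e\})$, so that $|b|^{-1/2}\in L^{4,\infty}$. Define
$$\|g\|_Y=\|g\|_{L^{4/3,2}(D)}+\big\||b|^{1/2}g\big\|_{L^2(D^c)} .$$
This norm is invariant under $z\mapsto\mathbf e-z$, and the product inequality gives
\begin{equation}\label{Y0}
\|g\|_Y\lesssim\big\||b|^{1/2}g\big\|_{L^2(\R^2)} .
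\end{equation}

\begin{Lemma}\label{Y}
For nonnegative $f,g,h$,
$$\int g\,(f*h)\lesssim[f]\,\|g\|_Y\|h\|_Y,\qquad\big\||b|^{-1}(f*h)\big\|_Y\lesssim[f]\,\|h\|_Y .$$
\end{Lemma}

\begin{proof}
We split $\iint g(z)f(z-z')h(z')$ according to the positions of $z$ and $z'$.

If both lie in $D$, only the values of $f$ on a bounded set occur, and there $\|f\|_{L^2}\lesssim[f]$. We conclude by $L^{4/3,2}*L^{4/3,2}\subset L^2$.

If $z\in D$ and $z'\notin D$, then $1+|z_1-z_1'|\lesssim|b(z')|$. By Cauchy--Schwarz, the integral in $z'$ is $\lesssim[f]\|h\|_Y$, and $\|g\|_{L^1(D)}\lesssim\|g\|_Y$. The opposite case is symmetric.

If neither lies in $D$, then by Cauchy--Schwarz it suffices to prove
$$\int\frac{dz}{\rho(z)\rho(z-v)}\lesssim\frac1{1+|v_1|}.$$
By symmetry we may restrict to $|z_1|\le|z_1-v_1|$. H\"older's inequality in $z_2$, with exponents $4/3$ and $4$, bounds this part by a constant times
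$$\int|z_1|^{-1/2}(1+|v_1|+|z_1|)^{-3/2}dz_1\lesssim(1+|v_1|)^{-1}.$$

This proves the first inequality. Apply it to $g=|b|^{-1/2}g_0$ with $g_0\in L^2$. By (\ref{Y0}) and duality we get $\||b|^{-1/2}(f*h)\|_{L^2}\lesssim[f]\|h\|_Y$. The second inequality follows from (\ref{Y0}).
\end{proof}

We now let $\zeta$ vary, and we put $MF(\zeta)=|\xi|^{-1/2}\|f/b\|_Y$. By (\ref{Y0}), $MF\lesssim JF$.

\begin{Lemma}\label{M}
$\|MF\|_{L^4(\mu)}\lesssim\|F\|$.
\end{Lemma}

\begin{proof}
We regard $F$ as a function of $k'=\alpha'+i\beta'$, and write $dk'=d\alpha'd\beta'$. By (\ref{P}),
$$|b|=\frac{|\beta'||k'-k|}{\beta^2},\qquad dz=\frac{|\beta'|}{|\beta|^3}\,dk',\qquad f=2|\beta|F .$$
We have $MF\lesssim M_1+M_2+M_3$, where the three terms come from $D^c$, from $D\cap\{|\beta'|\ge|\beta|/2\}$ and from $D\cap\{|\beta'|<|\beta|/2\}$.

\emph{First term.} We have
$$M_1^2=2\int_{\beta^2<|\beta'||k'-k|}\frac{F(k')^2}{|k'-k|}\,dk'.$$
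By Minkowski's inequality it suffices to bound the $L^2(dk)$ norm of the kernel uniformly in $k'$. Real translations and dilations reduce this to $k'=i$. The set $\{\beta^2<|k-i|\}$ misses the disc $|k-i|\le1/4$, and its part in $|k-i|\le R$ has area $O(R^{3/2})$. Hence $|k-i|^{-2}$ is integrable on it.

\emph{Second term.} Since $L^{4/3}\subset L^{4/3,2}$,
$$M_2^{4/3}\lesssim\int_{|\beta'|\ge|\beta|/2}\Big|\frac{\beta}{\beta'}\Big|^{1/3}\frac{F(k')^{4/3}}{|k'-k|^{4/3}}\,dk'\lesssim\big(|\cdot|^{-4/3}*F^{4/3}\big)(k).$$
We conclude by (\ref{HLS}) with $d=2$.

\emph{Third term.} Here $|k'-k|\gtrsim|\beta|+|\alpha'-\alpha|$, so
$$M_3\lesssim|\beta|^{1/4}\Big\|\frac{F}{|\beta'|\,(|\beta|+|\alpha'-\alpha|)}\Big\|_{L^{4/3,2}(|\beta'|d\beta'd\alpha')}.$$
For any $g$, the quantity $\|g\|_{L^{4/3,2}}^{4/3}$ is a constant multiple of the $L^{3/2}(ds/s)$ norm of $s^{4/3}\operatorname{meas}\{|g|>s\}$. By Minkowski's inequality it is therefore at most the integral in $\alpha'$ of the same quantity for $g(\alpha',\cdot)$. Moreover $|\beta'|^{-1/2}\in L^{4,\infty}(|\beta'|d\beta')$, so the product inequality gives
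$$\big\|F(\alpha',\cdot)/\beta'\big\|_{L^{4/3,2}(|\beta'|d\beta')}\lesssim\gamma(\alpha'):=\|F(\alpha',\cdot)\|_{L^2(d\beta')}.$$
Thus
$$M_3^{4/3}\lesssim\int\frac{|\beta|^{1/3}}{(|\beta|+|\alpha'-\alpha|)^{4/3}}\,\gamma(\alpha')^{4/3}d\alpha'.$$
The $L^3(d\beta)$ norm of the kernel is a constant times $|\alpha'-\alpha|^{-2/3}$. Minkowski's inequality and (\ref{HLS}) with $d=1$ give $\|M_3\|_{L^4}\lesssim\|\gamma\|_{L^2}\lesssim\|F\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $n\ge3$. Put $h_n=f_n/|b|$ and $h_j=|b|^{-1}(f_j*h_{j+1})$. In the variables $z$,
$$|\xi|\,T_n(\zeta)=\int\frac{f_1(\mathbf e-z)}{|b(z)|}\,(f_2*h_3)(z)\,dz .$$
Lemma \ref{Y} gives $T_n\le C^{n-2}MF_1\,MF_n\prod_{1<j<n}\|F_j\|_\xi$ with an absolute constant $C$. This implies (\ref{pt}), and with Lemma \ref{M} it implies (\ref{L2}).

For $n=2$ we have $T_2(\zeta)=\int F_1(\zeta-\zeta')F_2(\zeta')|P_\zeta(\zeta')|^{-1}d\zeta'$, and (\ref{pt}) is Cauchy--Schwarz. To prove (\ref{L2}) we split the integral. The region $\xi'/\xi\notin[-1,2]$ lies in $D^c$, so it contributes at most $MF_1\,MF_2$. On the region $-1\le\xi'/\xi\le1/2$ we have $|\beta'|\le|\beta|$ and $|k'-k|\gtrsim|\beta|+|\alpha'-\alpha|$. The integral of $|k'-k|^{-2}dk'$ over this region is therefore $O(1)$, and the square of its contribution is
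$$\lesssim\int_{|\xi-\xi'|\le2|\xi|}F_1(\zeta-\zeta')^2F_2(\zeta')^2\,d\mu(\zeta').$$
The integral of this against $d\mu(\zeta)$ is at most $2\|F_1\|^2\|F_2\|^2$. The remaining region is symmetric to this one under $\zeta'\mapsto\zeta-\zeta'$.
\end{proof}

We need two further bounds on $J$:
\begin{equation}\label{J}
(JF)^2\lesssim\|F\|\,\|F\|_\infty,\qquad\int\jb\zeta^{-2}(JF)^2d\mu\lesssim\|F\|^2 .
\end{equation}
For the first, split the integral at $|k'-k|=\|F\|/\|F\|_\infty$. For the second, note that $\jb\zeta^2\ge1+\beta^2\jb\alpha^2$. Hence
$$\int\frac{\jb\zeta^{-2}}{|k-k'|}\,dk\lesssim1+\int\frac{d\alpha}{\jb\alpha\jb{\alpha-\alpha'}}\lesssim1$$
uniformly in $k'$.

Put $T(G)=\sum_{n\ge2}T_n(G,\dots,G)$.

\begin{Lemma}\label{maj}
There are absolute constants $C_1,\delta>0$ such that the following holds for $c\in\{1,2\}$, $F\ge0$ and $\|F\|<\delta$. The equation $G=F+cT(G)$ has a least nonnegative solution
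$$G_c(F)=\sum_{n\ge1}R_{c,n}(F,\dots,F),$$
where $R_{c,n}$ is a positive $n$-linear operator on $L^2(\mu)$ of norm at most $C_1^{n-1}$. The kernel of $R_{1,n}$ is at least $|r_n|$. We have $\|G_c(F)\|\le2\|F\|$, and $G_c(F)$ is regular if $F$ is.
\end{Lemma}

\begin{proof}
Substituting the series in the equation defines $R_{c,n}$ recursively. Comparison with (\ref{r}) gives the bound on $|r_n|$. By (\ref{L2}), the norms of the $R_{c,n}$ are bounded by the Taylor coefficients of the local inverse of $g\mapsto g-2\sum_{n\ge2}C_0^{n-1}g^n$. This gives $C_1$, and $\|G_c(F)\|\le2\|F\|$ for small $\delta$. The sum $G=G_c(F)$ is the increasing limit of the iteration $G^{(0)}=0$, $G^{(i+1)}=F+cT(G^{(i)})$. It is therefore the least solution.

Let $F$ be regular. For small $\delta$, (\ref{pt}) and (\ref{J}) give
$$\|G^{(i+1)}\|_\infty\le\|F\|_\infty+\tfrac12\|G^{(i)}\|_\infty,$$
so $G$ is bounded. Next, $\jb\zeta^N\le n^N\sum_j\jb{\zeta_j}^N$ when $\zeta=\zeta_1+\dots+\zeta_n$. Hence
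$$\|\jb\zeta^NG\|\le\sum_nn^{N+1}(C_1\delta)^{n-1}\|\jb\zeta^NF\|<\infty$$
for all $N$, provided that $C_1\delta<1$. Distributing the weight in the same way and using (\ref{pt}) and (\ref{J}), we get
$$\int\jb\zeta^{N-2}\,T(G)\,d\mu\lesssim\sum_{n\ge2}n^{N+1}(2C_0\delta)^{n-1}\|\jb\zeta^NG\|.$$
This is finite for all $N$ if $2C_0\delta<1$. So $G$ is regular.
\end{proof}

\subsection{Integration of the equation}

We decrease $\delta$ so that $\sum_{n\ge2}n(C_j\delta)^{n-1}\le1/2$ for $j=0,1$, and we put $\varepsilon=\delta/6$. Let
$$\sigma_n(p_1,\dots,p_n)=\exp\Big(-\frac i2\sum_{j<l}\Theta(p_j,p_l)\Big)$$
be the phase of a product of $n$ plane waves. It has modulus one. Since $\star$ is associative, $\sigma_n$ factorizes over any partition into consecutive blocks.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a family of solutions.} For $w\in\cE$ with $\|w\|<\delta$, put $p_j=(\zeta_j,\omega(\zeta_j))$ and
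\begin{equation}\label{U}
U[w](t,\zeta)=\sum_{n\ge1}\int_{(\zeta)}r_n\,\sigma_n\,e^{it\sum_j\omega(\zeta_j)}\,w(\zeta_1)\cdots w(\zeta_n).
\end{equation}
By Lemma \ref{maj}, the series converges absolutely and is bounded by $G_1(|w|)$. It defines an analytic map $w\mapsto U[w]\in C_b(\R;\cE)$; continuity in $t$ follows by dominated convergence.

Suppose that $w$ is regular. Then $G=G_1(|w|)$ is regular. The function $u$ with $\hat u=U[w]$ equals $\int e^{ip\cdot X}d\nu_w$, where $\nu_w$ is the sum of the images of the measures $r_n\sigma_nw(\zeta_1)\cdots w(\zeta_n)\,d\zeta_1\cdots d\zeta_n$ under $(\zeta_j)\mapsto\sum p_j$. So $u$ is dominated by $G$. By (\ref{idr}), differentiation in $t$ replaces $r_n$ by
$$i\omega(\zeta)\,r_n+\sum_{I_1,I_2}m(\zeta_{I_1},\zeta_{I_2})\,r(I_1)\,r(I_2).$$
We have $|\omega|\le\jb\zeta^4/|\xi|$, $|k|\le\jb\zeta^2/|\xi|$ and $|m|\le\frac32(|k_1|+|k_2|)$. The differentiated series is therefore absolutely integrable, with total mass at most
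$$\int|\omega|G\,d\zeta+3\int|k|G\,d\zeta\int G\,d\zeta<\infty .$$
Its two parts are the linear and nonlinear terms of (\ref{KP}). Thus $u$ is a classical solution, smooth in $x,y$ and $C^1$ in $t$.

\emph{Step 2: the initial condition.} Put $Q(w)=U[w](0)$. On the ball of radius $\delta$, the map $Q-\mathrm{id}$ has Lipschitz constant at most $1/2$. For $\|u_0\|<\varepsilon$, the iteration $w\mapsto\hat u_0-(Q(w)-w)$, started at $0$, converges to the only solution of $Q(w)=\hat u_0$ in this ball. By the inverse function theorem, $u_0\mapsto w$ is an analytic diffeomorphism onto an open set. We define $\hat u=U[w]$.

Let $F=|\hat u_0|$, $G=G_2(F)$ and $W=F+T(G)$. Then $G=W+T(G)$, so $G_1(W)\le G$. If $|w'|\le W$, then
$$|Q(w')-w'|\le G_1(W)-W=T(G_1(W))\le T(G).$$
All the iterates are therefore bounded by $W$. Hence $|w|\le W$ and $G_1(|w|)\le G$. Together with Lemma \ref{maj} and Step 1, this proves (1).

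\emph{Step 3: scattering and dependence on $\Theta$.} Fix $\zeta$ with $\xi\ne0$ and $G(\zeta)<\infty$, and let $n\ge2$. The phase $\sum\omega(\zeta_j)$ is a nonconstant rational function on the domain of integration. Outside a closed null set it can be used as a local coordinate. By the Riemann--Lebesgue lemma, the $n$-th term of (\ref{U}) tends to $0$ as $t\to\pm\infty$. Dominated convergence, first in $n$ and then in $L^2(\mu)$, gives (3).

For fixed $w$, the difference $U_\Theta[w](t)-U_{\Theta'}[w](t)$ is bounded, independently of $t$, by
$$\sum_n\int_{(\zeta)}|r_n|\,|\sigma_n^\Theta-\sigma_n^{\Theta'}|\,\prod_j|w(\zeta_j)| .$$
This tends to $0$ in $L^2(\mu)$ as $\Theta'\to\Theta$. For fixed $u_0$ we also have $\|w_\Theta-w_{\Theta'}\|\le2\|Q_\Theta(w_\Theta)-Q_{\Theta'}(w_\Theta)\|$. Since the maps $U_{\Theta'}$ are uniformly Lipschitz, (4) follows.

\emph{Step 4: a remainder estimate.} Let $F\ge0$ be regular, with $\|F\|<\delta$. The function $H=3(|k|F)*F$ bounds $\int_{(\zeta)}|m|F(\zeta_1)F(\zeta_2)$, and it belongs to $L^1\cap L^\infty(d\zeta)$. Since $1/b$ is integrable on $D$,
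$$JH(\zeta)^2\lesssim|\xi|\,\|H\|_\infty^2+\xi^{-2}\|H\|^2_{L^2(d\zeta)},\qquad\|H\|_\xi^2\le|\xi|^{-1}\|H\|^2_{L^2(d\zeta)} .$$
Let $K_n=\sum_{j=1}^nT_n(F,\dots,H,\dots,F)$, with $H$ in the $j$-th place. By (\ref{pt}) and (\ref{J}),
\begin{equation}\label{K}
K_n(\zeta)\le K(\xi)\,n\,(C_0\delta)^n,
\end{equation}
where $K$ is locally bounded on $\{\xi\ne0\}$. It depends on $F$ only through upper bounds for $\|F\|_\infty$ and $\int\jb\zeta^2F\,d\mu$.

\emph{Step 5: uniqueness for spatial $\Theta$.} Define the scattering transform
$$\cS v=\sum_{n\ge1}S_nv,\qquad S_nv(\zeta)=\int_{(\zeta)}s_n\sigma_n\,\hat v(\zeta_1)\cdots\hat v(\zeta_n).$$
By (\ref{L2}), $\cS-\mathrm{id}$ has Lipschitz constant at most $1/2$ on the ball of radius $\delta$.

Let $v$ be a regular solution with $v(0)=u_0$. It is continuous in $\cE$, because $\|f\|^2\le\|f\|_\infty\int|f|d\mu$. Work first on the largest interval around $0$ on which $\|v(t)\|<\delta$. Put $B_1=0$ and
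$$B_{n+1}=\sum_{j=1}^n\int_{(\zeta)}m(\zeta_j,\zeta_{j+1})\,s_n(\dots,\zeta_j+\zeta_{j+1},\dots)\,\sigma_{n+1}\,\hat v(\zeta_1)\cdots\hat v(\zeta_{n+1}).$$
These integrals converge absolutely and are bounded by $K_n$, computed with $F=|\hat v(t)|$.

The equation holds in $L^1(d\zeta)$, so $\hat v(t,\zeta)$ is absolutely continuous in $t$ for almost every $\zeta$. The product rule, (\ref{ids}) and Fubini's theorem give
\begin{equation}\label{B}
(\partial_t-i\omega)S_nv=B_{n+1}-B_n
\end{equation}
in integrated form. Here $B_{n+1}$ comes from the nonlinear term of the equation, and $-B_n$ comes from $i\Omega_ns_n$. Sum over $n$. The right side telescopes, and the remainder tends to $0$ by (\ref{K}), locally uniformly in $t$. Thus $\cS v(t)=e^{it\omega}\cS u_0$.

It follows that $\|v(t)\|\le3\|u_0\|<\delta/2$, so the interval considered is the whole interval of existence. The same identity holds for $u$. Since $\cS$ is injective on the ball, $v=u$.

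\emph{Step 6: uniqueness for general $\Theta$.} Consider the linear space of measures dominated by regular functions, and let $\|\nu\|$ be the least norm of a dominating function. Let $S_n\nu$ be the image of $s_n\sigma_n\nu^{\otimes n}$ under $(p_j)\mapsto\sum p_j$. If $\nu_j$ is dominated by $F_j$, the corresponding $n$-linear expression is dominated by $T_n(F_1,\dots,F_n)$. By (\ref{L2}) and Lemma \ref{maj}, $\cS=\sum S_n$ is defined on the ball of radius $\delta$, and $\cS-\mathrm{id}$ again has Lipschitz constant at most $1/2$ there.

Let $v=\int e^{ip\cdot X}d\nu$ be a solution with $v(0)=u_0$ and $\|\nu\|<2\varepsilon$. Equation (\ref{KP}) says that $i(\tau-\omega)\nu$ is the image of $m\sigma_2\,\nu\otimes\nu$. For $p=\sum p_j$ we have
$$\tau-\omega(\zeta)=\Omega_n+\sum_j(\tau_j-\omega(\zeta_j)).$$
Hence (\ref{ids}) gives (\ref{B}) with $i\tau$ in place of $\partial_t$, where $B_{n+1}$ is now a measure dominated by $K_n$ on $\{\xi\neq0\}$. By (\ref{K}), $(\tau-\omega)\cS\nu=0$ on this set.

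The measure $\cS\nu$ is therefore carried by the graph of $\omega$. Being dominated by a regular function, it is the image of $w\,d\zeta$ under $\zeta\mapsto(\zeta,\omega(\zeta))$ for some regular $w$, and $\|w\|\le\frac32\|\nu\|<3\varepsilon$. By (\ref{r}), $\cS\nu_w$ is the same measure; the rearrangement of the series is justified by Lemma \ref{maj}. Since $\|\nu_w\|\le2\|w\|<\delta$, we get $\nu=\nu_w$. Finally $Q(w)=\hat u_0$ determines $w$, so $v=u$. This completes the proof of (2).
\end{proof}

\section{The Cauchy problem in various contexts}\label{ex}

\subsection{On data prescribed on a line}

We return to the initial condition of \cite[Proposition 2.7]{MRR}. No smallness is needed for it.

\begin{Corollary}\label{line}
Let $\bar u_{-1},\bar u_{-2}$ be $\fA$-valued Schwartz functions of $x$, with $\int\bar u_{-1}dx=0$. For every $\Theta$, the $(t_2,t_3)$-ZS equation has infinitely many bounded classical solutions on $\R^3$ with $u_{-1}(x,0,0)=\bar u_{-1}(x)$ and $u_{-2}(x,0,0)=\bar u_{-2}(x)$.
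\end{Corollary}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $0$, and put
$$\varphi_0=\chi(y/h)\Big(2\int_{-\infty}^x\bar u_{-1}+y\,(4\bar u_{-2}+2\bar u_{-1}')\Big).$$
This is a Schwartz function, so $u_0=\partial_x\varphi_0$ is regular. It gives the required values on $y=0$, and $\|u_0\|=O(h^{1/2})$ as $h\to0$. Theorem \ref{main} applies for small $h$. Adding to $\varphi_0$ small test functions supported away from $y=0$ gives other solutions.
\end{proof}

\subsection{On quaternion-valued functions}

Let $\Theta=0$, and let $\fA$ be the complexification of the quaternions $\mathbb H$, or of any real Banach algebra. Conjugation maps solutions to solutions. By uniqueness and density, real data give real solutions. Theorem \ref{main} therefore solves the Cauchy problem of the quaternionic KP equation of \cite[Section 3.3]{MRR}. It also applies to matrices of all sizes with the same $\varepsilon$.

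In contrast with the real scalar case, large solutions can blow up. The example is a lump of the classical type \cite{MZ}, with complex parameters. Let $\bi\in\mathbb H$ satisfy $\bi^2=-1$.

\begin{Proposition}\label{blow}
Put
$$\vartheta=\big(x-\tfrac34\bi t\big)^2+\bi(y^2+1),\qquad u=\partial_x(2\vartheta_x/\vartheta).$$
Then $u$ is a regular solution of the quaternionic KP equation for $|t|<t_*=2\sqrt2/3$, and $\sup|u(t)|\to\infty$ as $t\to t_*$. For every $s>-1$ with $s\ne-1/2$, there are regular solutions that blow up in finite time and whose initial data have arbitrarily small norm $\||\xi|^s\hat u_0\|_{L^2(d\zeta)}$.
\end{Proposition}

\begin{proof}
All the values lie in the field $\R+\R\bi$. Since $\vartheta_{xxx}=0$, Hirota's form of (\ref{KP}) for $\varphi=2\vartheta_x/\vartheta$ is
$$3\vartheta_{xx}^2+3(\vartheta\vartheta_{yy}-\vartheta_y^2)-4(\vartheta\vartheta_{xt}-\vartheta_x\vartheta_t)=0 .$$
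The left side equals $12+12y^2+12\bi\big(\vartheta-(x-\frac34\bi t)^2\big)$, which vanishes.

With $a=3t/4$ we have $\vartheta=(x^2-a^2)+\bi(y^2+1-2ax)$. So $\vartheta$ has a real zero exactly when $2a^2\ge1$, that is, when $|t|\ge t_*$. At such a zero $\vartheta_x\neq0$, and $u$ becomes unbounded.

For $|t|<t_*$ we have $|\vartheta|\ge c_t(1+x^2+y^2)$, with $c_t>0$ locally uniform in $t$. The derivatives of order $j$ in $(x,y)$ of $\varphi$ and $\varphi_t$ are therefore $O((1+|x|+|y|)^{-1-j})$. A dyadic decomposition gives $|\hat\varphi|+|\hat\varphi_t|=O(|\zeta|^{-1}\jb\zeta^{-N})$ for every $N$. Hence $u$ is a regular solution, and $|\xi|^s\hat u(0)\in L^2(d\zeta)$ for $s>-1$. The symmetry $u\mapsto\lambda^2u(\lambda x,\lambda^2y,\lambda^3t)$ multiplies this norm by $\lambda^{s+1/2}$, which proves the last assertion.
\end{proof}

For these data, global existence and uniqueness of regular solutions cannot both hold. So Theorem \ref{main} is false without the smallness condition. It is also false if smallness is measured in $\dot H^{s,0}$ for any other $s>-1$, in particular in $L^2$.

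\subsection{Moyal KP equation}

Let $\fA=\mathbb C$. If only $x$ and $y$ fail to commute, Theorem \ref{main} gives a global flow for every real value of the deformation parameter, and no expansion in that parameter is needed. By Step 5 and density, $\cS u(t)=e^{it\omega}\cS u_0$ for all $\|u_0\|<\varepsilon$. Thus $\cS$ linearizes the flow, and $|\cS u(t,\zeta)|$ is conserved for almost every $\zeta$.

If $t$ fails to commute with $x$ or $y$, the expansion of (\ref{KP}) in $\Theta$ contains time derivatives of all orders. This is the situation discussed in \cite{H,HT}. Parts (1) and (2) of Theorem \ref{main} show that the initial value problem nevertheless has its usual form for small solutions. The single function $u(0)$ can be prescribed freely in a ball, and it determines the solution within the class described in (2).

In both cases, part (4) shows that as $\Theta\to0$ the solution converges in $\dot H^{-1/2,0}$, uniformly for all $t\in\R$, to the solution of the commutative KP-II equation with the same initial value.

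\end{document}
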